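# Balancing binary search trees without balance information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal (2024) asked whether a search tree that stores only keys and pointers can be kept at logarithmic depth by local rebalancing, using O(1) expected time, O(1) expected random bits and O(1) worst-case rotations per insertion. We show that it can, with height $(1+\varepsilon)\lg n+O_\varepsilon(1)$ with high probability. We also settle the question of Seidel (2009) behind it, in which the tree must be distributed exactly as a random search tree. We reduce the expected insertion time from $O(\log^2 n)$ to $O(\log n)$ and prove that this is optimal for bottom-up algorithms. The height bound of our first result draws on the idea of Jugé's grandchildren-balanced trees: control weights across several generations at once.

## 1. Introduction

Each node of a binary search tree stores a key and pointers to its parent and children. An insertion algorithm is *stateless* if nothing else is kept between operations: no colours, sizes, priorities, counters or hash seeds. It is *bottom-up* if it starts at the newly attached leaf and reaches other nodes only by following pointers. Pointers are opaque: they can be followed, copied and tested for equality. A *random search tree* is the tree obtained by inserting the keys in uniformly random order without rebalancing. We write $\lg=\log_2$.

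### Previous results

Seidel [11] maintains a random search tree statelessly, using $O(\log^2 n)$ expected time and $O(\log^3 n)$ expected random bits per insertion. He asked whether a similar result can be achieved bottom-up. (We follow the account of his work in [4].)

Brodal [4] dropped the exact distribution and asked for an insertion scheme with seven properties:

1. No balance information is stored.
2. An insertion performs O(1) rotations in the worst case.
3. Most rotations happen near the inserted key.
4. Only local information is used; in particular, $n$ is unknown.
5. Rebalancing takes O(1) expected time.
6. It uses O(1) expected random bits.
7. Every node has expected depth $O(\log n)$.

He gave two algorithms with properties 1–6, proved that both have linear expected depth on some sequences, and left the problem open. To my knowledge, the earlier bounds below, taken from [4], have not been improved.

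| Scheme | Stateless | Rebalancing time | Rotations | Depth |
|---|---|---|---|---|
| Red-black trees | no | O(1) amortized | O(1) | $O(\log n)$ |
| Treaps [12] | no | O(1) expected | O(1) expected | $O(\log n)$ expected |
| Brown [5] | yes | $O(\log n)$ | $O(\log n)$ | $O(\log n)$ |
| Seidel [11] | yes | $O(\log^2 n)$ expected | O(1) expected | random search tree |
| Brodal [4] | yes | O(1) expected | at most 2 | can be $\Theta(n)$ |
| **Theorem 1** | yes | O(1) expected | O(1) | $(1+\varepsilon)\lg n+O(1)$ w.h.p. |
| **Theorem 2** | yes | $O(\log n)$ expected | O(1) expected | random search tree |

### New results

**Theorem 1.** For every $\varepsilon>0$ there is a stateless bottom-up insertion algorithm with the following guarantees, starting from the empty tree.

- **(a)** Each insertion performs $O_\varepsilon(1)$ rotations in the worst case and uses two random bits in expectation.
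- **(b)** For all $n\ge1$ and $0<\delta<1$, with probability at least $1-\delta$ the height after $n$ insertions is at most $\lg n+\varepsilon\lg(n/\delta)+O_\varepsilon(1)$. This holds even if each key is chosen after seeing all earlier random choices.
- **(c)** For every fixed sequence of keys, each individual insertion takes $O_\varepsilon(1)$ expected time.

This gives all seven properties. Property 3 follows from (c), since the time bounds the distance to the farthest rotation. Property 7 follows by integrating (b).

**Theorem 2.** There is a stateless bottom-up insertion algorithm that maintains exactly the distribution of a random search tree. In expectation it uses $O(\log n)$ time, $O(\log n)$ random bits and O(1) rotations.

**Theorem 3.** Every stateless bottom-up algorithm that turns a random search tree on $n$ keys into one on $n+1$ keys accesses at least $H_n-3$ nodes in expectation, where $H_n=\sum_{i\le n}1/i$. This holds even if it is told $n$ and the rank of the new key.

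So Seidel's bottom-up problem has complexity $\Theta(\log n)$, and constant time is possible only if the exact distribution is given up. We treat only insertions, as does [4]. The constants in Theorem 1 are very large, and no claim of practicality is made.

### The idea

Classical weight-balanced trees compare the weight of a node with the weights of its children. Jugé [8] also bounds the weight of each grandchild by a fraction $\beta<1/2$ of the node's weight. Controlling two generations together lowers the height from $2\lg n$ to about $1.88\lg n$. Each repair still leaves slack for a number of updates proportional to the weight.

For Theorem 1 we let the number of jointly controlled generations grow with the distance from the leaves. Each group of generations then wastes only O(1) height. Moreover, its slack becomes so large that repairs can be left to a coin.

For Theorem 2 we show that random search trees satisfy a moment bound resembling a consequence of the grandchild condition with $\beta=4/9$. The inequality $\beta<1/2$ is what lets us flip a coin of bias exactly $1/(\text{size}+1)$ in constant expected time without knowing the size.

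Our chains and their rotations follow Andersson's AA-trees [1]. Reading information off the shape of a tree goes back to Brown [5]. Blocks spanning a fixed number of generations appear in [2, 6].

## 2. Rebuilding without memory

A *fragment* is a connected set of nodes, viewed as a binary tree. Its *exits* are the child slots not occupied by its own nodes. We use three measures.

- The *weight* is the number of exits, which is the number of nodes plus one.
- The *height* $h$ is the largest number of nodes on a downward path.
- The *left height* $lh$ is the largest number of left edges on a path from the root to an exit.

To *lift* a node is to rotate it above its parent. Lifting a left child never increases $lh$.

"First" and "last" refer to key order. The *prefix* $T[i]$ is obtained from $T$ by repeatedly splicing out the last node until $i$ nodes remain. *Suffixes* are defined symmetrically. Splicing out the first or last node increases neither $h$ nor $lh$, and lowers $h$ by at most one. Equalities between fragments refer to their shapes.

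Let $C$ have $c$ nodes and let $T$ have more than $c$ nodes. We say that $T$ is *aligned* with $C$ if its left subtree equals $C$. If it is not, a *sweep step* performs one rotation, chosen as follows. Let $A$ be the left subtree of $T$, with $i$ nodes.

- **(S1)** If $i>c$, or if $i\ge1$ and $A[i-1]\ne C[i-1]$, lift the first node of $T$.
- **(S2)** Otherwise, suppose $A\ne C[i]$. Both trees arise from $C[i-1]$ by placing a new last node somewhere on its rightmost path. Rotate within $A$ to move this node one position towards its place in $C[i]$.
- **(S3)** Otherwise, lift the successor of the root.

**Lemma 4.** Let $s\ge2$. Suppose $lh(T)\le s$ and $h(C[i])\le s-2$ for all $i<c$. Then at most $3s(c+1)$ sweep steps align $T$ with $C$. All trees produced have left height at most $s$ and height at most $\max\{s,h(T)+2\}$.

*Proof.* Rule (S1) lifts a left child and does not change the tree obtained by splicing out the first node. So while (S1) applies, the left height is at most $s$ and the height is at most $h(T)+1$. It stops applying within $s$ steps, at the latest when the first node is the root.

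It never applies again. Indeed, (S2) preserves $A[i-1]$. Rule (S3) either preserves $A$, or gives it one more node while keeping $C[i]$ as a prefix. In particular, $h(A)\le s-1$ from now on.

The right subtree is always obtained from the original $T$ by splicing out first nodes and lifting left children, so its left height is at most $s$. Without its first node it is a suffix of the original $T$, so its height is at most $h(T)+1$. This proves both bounds.

For each $i\le c$, each of (S2) and (S3) applies at most $s$ times. The total is at most $s+2s(c+1)$ steps. ∎

## 3. The algorithm of Theorem 1

### The invariant

Fix an integer $\kappa\ge3$, to be chosen from $\varepsilon$. For $k\ge1$ put
$$b_k=4(k+\kappa),\quad P_k=2^{b_k},\quad s_k=b_k+3,\quad R_k=10s_kP_k,\quad \ell_k=\sum_{i=1}^k(s_i+1),$$
and let $\ell_0=0$. Note that $P_k\ge2^{16}$. We omit the subscript when $k$ is clear.

A *$k$-frame* is a fragment, say with $N$ nodes, of the following form.

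- Its first $\min\{N,s\}$ nodes form its leftmost path, called the *comb*.
- Its other nodes form the right subtree of its root, called the *body*. The body has left height at most $s$.

A frame is *full* if its weight is at least $2P$. It is *good* if it is not full and has height at most $s$.

A *$0$-tree* is empty. For $k\ge1$, a *$k$-tree* consists of:

- a nonempty path of right children, called the *chain*;
- at each exit of the chain, a $k$-frame of weight at least $P_k$;
- at each exit of these frames, a $(k-1)$-tree.

The chain and its frames form a *$k$-band*, whose nodes have *level* $k$. The weight of a band is the sum of the weights of its frames. Its *range* is the open interval of key values whose searches reach its root.

**Invariant.** For some $L\ge0$, the whole tree is an $(L+1)$-frame whose exits hold $L$-trees. This *top frame* may be empty. We regard it as a band with an empty chain.

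The decomposition can be read off the shape. By induction, the leftmost path of a $k$-tree has exactly $\ell_k$ nodes. Let $sp(v)$ be the number of nodes on the leftmost path starting at $v$. Then $v$ has level $k$ exactly when $\ell_{k-1}<sp(v)\le\ell_k$, and it is a chain node exactly when $sp(v)=\ell_k$. These tests take $O(\ell_k)$ time.

### Three operations

**Arrival.** A node $u$, whose two subtrees are $(k-1)$-trees, appears at an exit of a $k$-frame.

- If the comb has $s$ nodes and $u$ lies to the right of the root, lift $u$ if it is a left child. The body still has left height at most $s$.
- Otherwise, lift $u$ if it is a right child. Now $u$ is on the leftmost path. If that path has $s+1$ nodes, lift the root's left child. The old root becomes the root of the body, with an exit on its left and the old body on its right.

In both cases the result is a frame, and the height of the body grows by at most one.

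**Repair step.** Let $B_m$ be the $m$-node prefix of the perfect tree with $2P-1$ nodes, so that $h(B_m)\le b+1=s-2$. A repair step on a good frame does nothing. On any other frame, with body $D$, it acts as follows.

If the frame is not full and $D$ has $m$ nodes, make one sweep step on $D$ towards $B_{m-1}$. (If $D$ were already aligned, the frame would be good.)

If the frame is full, do the first of the following that applies.

1. If $D$ is not aligned with $B_{P-1-s}$, make one sweep step towards that tree.
2. If the right subtree $D'$ of $D$ is not aligned with the left path of $s-1$ nodes, make one sweep step on $D'$ towards that path.
3. *Split* the frame by lifting the root $z$ of $D$.

Lemma 4 applies to all three targets, so sweep steps keep the fragment a frame. After a split, the left part below $z$ is a good frame of weight $P$, and the right part is the frame $D'$, of weight at least $P$.

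The node $z$ then joins the chain. If it is the left child of a chain node, we lift it once more. If the top frame was split, $z$ alone forms the chain, $L$ increases by one, and the new top frame is empty.

**Cut.** This applies to a $k$-band with at least three chain nodes whose first two frames are not full. Lift the second chain node. Its two subtrees are now $k$-trees, so it can *arrive* in the $(k+1)$-frame above. The left band has weight in $[2P,4P)$, and the right band has weight at least $2P$.

In a split or a cut, the right part keeps the identity of the old frame or band, and the left part is new. Thus frames are born good, and bands are born with weight less than $4P$. The level of a key never decreases.

### Insertion

Levels $k\le17$ are *eager*: after an arrival there, we immediately repeat repair steps until the frame is good.

An insertion first lets the new leaf arrive at level 1. It then flips a fair coin until heads appears. The number $G$ of flips determines the *action* of the insertion.

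- **Cut($k$)**, if $G=k(k+1+2\kappa)$ for some $k\ge1$. Take the $k$-band whose range contains the new key, and cut it if a cut applies.
- **Tidy($k$)**, if $G=2b_k+1$ for some $k\ge18$. In the $k$-band whose range contains the new key, make one repair step on the frame above the new key. Then make one repair step on the band's leftmost full frame, if there is one.

For other values of $G$, or if the band does not exist, do nothing. The two cases are disjoint, because $G$ is even in the first and odd in the second. The invariant holds for every outcome of the coins.

The probabilities of Cut($k$) and Tidy($k$) are, with $\sigma_0=1$,
$$\sigma_k=\sigma_{k-1}/\sqrt{P_k}\qquad\text{and}\qquad \mu_k=1/(2P_k^2).$$
These rates are chosen so that a frame is tidied far more often than it receives an arrival. A band sees about $\sqrt P$ attempted arrivals per attempted cut, while a cut removes weight at least $2P$.

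**Lemma 5.**

1. Without arrivals, a full frame splits within $3sP+1$ repair steps, and a non-full frame becomes good within $6sP$ repair steps.
2. A frame that has had $a$ arrivals since it was last good has height at most $s+1+9a$.

*Proof.* Part 1 follows from Lemma 4. The two sweeps of a full frame take at most $3s(P-s)+3s^2$ steps, and a non-full frame has fewer than $2P$ nodes.

For part 2, let $H=\max\{s,h(\text{body})\}$, which equals $s$ for a good frame. An arrival raises $H$ by at most one, and a split does not raise it. There have been at most $a$ splits, since the weight started below $2P$. Each arrival or split is followed by at most two sweeps, possibly unfinished, before the next such event. Each sweep raises $H$ by at most two, by Lemma 4. So $H\le s+a+8a$, and the frame has height at most $H+1$. ∎

An eager arrival causes at most one split and at most $R_{17}$ repair steps. An insertion causes at most two arrivals, and $\mathbb E G=2$. This proves **Theorem 1(a)**.

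## 4. The height

The *log* of a band, or of a frame of level at least 18, is the sequence of actions of the insertions made below it after its birth. Each key is chosen before its action is drawn. Therefore each log is an initial segment of an i.i.d. sequence, even against an adaptive adversary. We extend each log to an infinite sequence by fresh draws.

For $k\ge18$ let $\gamma_k=(k-17)(k+\kappa)$. From any point in a log, consider the event that fewer than $R$ actions Tidy($k$) precede the next Cut($k-1$) or Cut($k$). Its probability is at most
$$\eta_k:=R\,\frac{\sigma_{k-1}+\sigma_k}{\mu_k}\le40sP^3\sigma_{k-1}\le\tfrac14P^4\sigma_{k-1}\le\tfrac14\,2^{-\gamma_k}.\tag{1}$$

Divide the log of a $k$-band into *epochs*. For $k\ge2$, an epoch ends at each Cut($k-1$) or Cut($k$). For $k=1$, each insertion is an epoch. The band's weight changes only in the last insertion of an epoch, and it grows by at most one.

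An epoch is *lucky* if it ends with Cut($k$) and, when $k\ge18$, contains at least $R$ actions Tidy($k$). Epochs are lucky independently. By (1) and $\sigma_k/(\sigma_{k-1}+\sigma_k)=1/(1+\sqrt P)$, each is lucky with probability at least
$$\theta_k=1/(2\sqrt{P_k}).$$
A run of $j$ consecutive epochs is *poor* if fewer than $\theta j/2$ of them are lucky. By the Chernoff bound,
$$\Pr[\text{a given run of $j$ epochs is poor}]\le e^{-\theta j/8}.\tag{2}$$

**Lemma 6.** Suppose a band has weight at least $6P$ at the start of each of $j$ consecutive epochs. If this run is not poor, the weight falls by at least $100j$ over the run.

*Proof.* We claim that each lucky epoch ends with a successful cut.

If no frame is full when the cut is attempted, the band has at least four frames and the cut applies. This covers the eager levels.

Otherwise $k\ge18$. The epoch has no arrival and at least $R\ge3(3sP+1)$ actions Tidy($k$). By Lemma 5, the leftmost full frame has been split at least three times. Each such split adds a good frame to the left of all full frames. So the first three frames are not full, a fourth exists, and the cut applies.

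The weight therefore falls by at least $2P\cdot\theta j/2-j=(\sqrt P/2-1)j\ge100j$. ∎

**Proof of Theorem 1(b).** Let $\Lambda=\lg\bigl(2(n+1)^3/\delta\bigr)$.

In the log of a $k$-frame with $k\ge18$, call the stretch between two consecutive actions Cut($k-1$) a *pause*. A pause is *short* if it contains fewer than $R$ actions Tidy($k$). Pauses are independent. By (1), the probability that at least half of $j$ given consecutive pauses are short is at most $2^j\eta_k^{j/2}\le2^{-\gamma_kj/2}$.

Number the bands and the frames in order of birth. None is destroyed and only the top one can be empty, so there are at most $n+1$ of each. Take a union bound over these, over at most $n$ starting points and over at most $n$ run lengths. With probability at least $1-\delta$, both of the following hold during the first $n$ insertions.

- Every poor run of a $k$-band has length less than $8\Lambda/\theta_k$.
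- Every run of pauses of a $k$-frame, at least half of which are short, has length less than $2\Lambda/\gamma_k$.

Assume both.

*Chains.* Suppose a band has weight above $6P$. Go back to the last epoch that ended with weight at most $6P$, and hence exactly $6P$. By Lemma 6, the epochs completed since then form a poor run. So every band has weight at most $6P+16\Lambda\sqrt P$. Each frame of a chain has weight at least $P$, so each chain has at most $6+16\Lambda/\sqrt P$ nodes.

*Frames.* Eager frames are good. Suppose another frame is not good. Let its log contain $j+1$ actions Cut($k-1$), counted from the one that ended its last good period. They delimit $j$ pauses.

In a pause that is not short, the frame must split and still be full immediately afterwards. Otherwise Lemma 5 would make it good. If $r\ge1$ of the pauses are not short, then just after such a split in the last of them,
$$2P\le\text{weight}<2P+j-rP.$$
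Hence $r\le j/2$ in all cases, and so $j<2\Lambda/\gamma_k$. By Lemma 5, the frame has height at most $b_k+13+18\Lambda/\gamma_k$.

*Summation.* A downward path meets one chain and one frame per level. So the height is at most
$$\sum_{k=1}^{L+1}(b_k+19)+\varepsilon_\kappa\Lambda,\qquad\text{where}\quad \varepsilon_\kappa=\sum_{k\ge1}\frac{16}{\sqrt{P_k}}+\sum_{k\ge18}\frac{18}{(k-17)(k+\kappa)}.$$
An $L$-tree has weight at least $P_1\cdots P_L$. Hence $\sum_{k\le L}b_k\le\lg(n+1)$ and $L\le\sqrt{\lg(n+1)}$. The first sum is therefore at most $\lg n+O(\kappa+\sqrt{\lg n})$.

Finally, $\Lambda\le3\lg(n/\delta)+4$, and $\varepsilon_\kappa\to0$ as $\kappa\to\infty$ by dominated convergence. Choose $\kappa$ with $\varepsilon_\kappa\le\varepsilon/6$, and bound the term $O(\sqrt{\lg n})$ by $(\varepsilon/2)\lg n+O_\varepsilon(1)$. ∎

## 5. The expected time

We need to bound the bands above one particular insertion, independently of $n$. A union bound over the whole past is too costly for this. We first show that only nearby insertions matter.

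**Lemma 7.** Let $I=(\alpha,\omega)$ be an interval of key values. Consider a stretch of insertions, none of them in $I$, throughout which $\omega$ is $+\infty$ or a key of level greater than $k$. Then at most three keys of $I$ arrive at level $k$ during the stretch.

*Proof.* Let $q_i$ be the number of keys of $I$ that arrive at level $i+1$. Then $q_0=0$.

Let $1\le i<k$. A key counted by $q_i$ comes from a cut of an $i$-band whose range contains both that key and the inserted key. The range cannot contain $\omega$, so it contains $\alpha$.

Let $Y$ be the number of nodes in $I$ of the $i$-band whose range contains $\alpha$, or $0$ if there is no such band. After each cut counted by $q_i$, this band is the left part. So such a cut leaves $Y<4P_i$. It also lowers $Y$ by at least $2P_i$, because the lifted node and the whole right part lie in $I$.

The value $Y$ grows only when a key of $I$ arrives at level $i$. Therefore $2P_i(q_i-1)<4P_i+q_{i-1}$, and induction gives $q_i\le3$. ∎

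Now fix a finite sequence of keys. *Time $\tau$* is the moment after $\tau$ insertions. A *gap* is one of the $\tau+1$ intervals into which the keys then divide the key space. A band is *above* the gaps in its range. The gaps and the insertion times of the keys are not random.

**Lemma 8.** There is an absolute constant $C_0$ such that, for every time $\tau$, gap $x$, level $j$ and integer $t\ge C_0P_j$,
$$\Pr[\text{some band of level}\le j\text{ above }x\text{ has weight}\ge t]\le e^{-\theta_jt/32}.$$

*Proof.* Fix $j$, and let $p(t)$ be the maximum of this probability over $\tau$ and $x$. It is zero for large $t$, so we may use downward induction on $t$. Put $M=(2t)^j$ and take $C_0\ge20$.

Suppose that at time $\tau$ a $k$-band $X$ above $x$, with $k\le j$, has weight at least $t$. Let $I$ be its range at that time.

*Step 1: $I$ is small.* Except with probability $(2M+1)p(2t)$, no gap within $M$ positions of $x$ lies below a band of level at most $j$ and weight at least $2t$. Assume this.

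Then $I$ contains at most $M$ gaps. Otherwise, take $M+1$ consecutive gaps of $I$ that include $x$. Each is determined by a sequence of $k$ choices of an exit, each from fewer than $2t$ exits. This allows at most $M$ gaps, a contradiction.

So every key of $I$ belongs to a fixed set of at most $2M$ keys: the nearest $M$ on each side of $x$ at time $\tau$.

*Step 2: a key of $I$ starts a long overload.* No key of $I$ has level above $k$ up to time $\tau$. Hence the number $Z$ of level-$k$ keys in $I$ grows in unit steps from $0$ to at least $t-1$. Let $\tau_0$ be the first time at which $Z=6P_k$.

From $\tau_0$ to $\tau$, the $k$-band whose range contains $I$ has weight above $6P_k$, so it is never the left part of a cut. Thus it is $X$ throughout, and the right end of its range does not change.

By Lemma 7, some key is inserted in $I$ during $(\tau_0,\tau]$. Let $y$ be the first one, inserted at time $\tau_y$. The same lemma gives $Z\le6P_k+4$ at time $\tau_y$. So $X$ receives at least $t/2$ arrivals after $\tau_y$, while its weight stays above $6P_k$.

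Count epochs afresh from $\tau_y$. By Lemma 6, either $X$ has weight at least $2t$ at time $\tau_y$, or its next $\lceil t/2\rceil$ epochs form a poor run.

*Step 3: union bound.* At time $\tau_y$, the band $X$ is the $k$-band above the gap just to the right of $y$. For fixed $y$, the first alternative therefore has probability at most $p(2t)$. For fixed $y$ and $k$, this band is determined by the history up to the fixed time $\tau_y$. So by (2), the second alternative has probability at most $e^{-\theta_kt/16}\le e^{-\theta_jt/16}$. With the induction hypothesis,
$$p(t)\le(4M+1)\,p(2t)+2Mj\,e^{-\theta_jt/16}\le7Mj\,e^{-\theta_jt/16}.$$
Since $j\le\lg t$, we have $\ln(7Mj)=O(\lg^2t)$. On the other hand, $\theta_jt/32\ge\sqrt{C_0t}/64$. So $7Mj\le e^{\theta_jt/32}$ when $C_0$ is large enough, which completes the induction. ∎

**Proof of Theorem 1(c).** By Lemma 8, the bands of level at most $j$ above the insertion gap have expected total weight $O(jP_j)$.

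To carry out an action at level $k$, walk up from the new key and explore these bands for $j=k+1$. Classifying a node takes $O(\ell_{k+1})$ time. We classify nodes before restructuring, and we ignore the new leaf until it has arrived. A repair step is computed in time linear in $P_k$ plus the weight of the frame. Eager repairs cost $O_\varepsilon(1)$, and so does the arrival at level 1 in expectation.

The action is independent of the tree. The expected time is therefore
$$O_\varepsilon(1)+\sum_{k\ge1}(\sigma_k+\mu_k)\cdot O(k\,\ell_{k+1}P_{k+1}).$$
The series converges, because $P_{k+1}=16P_k$, $\mu_k<P_k^{-2}$, $\sigma_k\le2^{-k^2}$, and $\ell_k$ is polynomial in $k$. ∎

## 6. Exact random search trees in logarithmic time

We use two standard facts about random search trees (see [9, 12]).

- If the tree has weight $w\ge2$, its subtrees have weights $i$ and $w-i$, with $i$ uniform in $\{1,\dots,w-1\}$. Given $i$, they are independent random search trees.
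- The gap with $i$ of the $n$ keys to its left has $H_i+H_{n-i}$ ancestors in expectation.

For a tree $T$ of weight $w$, let $W_d$ be the weight of the fragment formed by its nodes of depth less than $d$. The root has depth $0$. Jugé's grandchild condition implies $W_d^{-2}\le\beta^{d-1}+w^{-2}$. The next lemma is an averaged version of this inequality.

**Lemma 9.** For a random search tree of weight $w$, we have $\mathbb E[W_d^{-2}]\le6(4/9)^d+2w^{-2}$.

*Proof.* Let $w_e$ be the weight of the subtree at exit $e$ of the fragment, and put $Q_d=\sum_ew_e(w_e-1)$. Since $\sum_e w_e=w$, Cauchy–Schwarz gives $w^2\le W_d(Q_d+w)$. Hence
$$W_d^{-2}\le2Q_d^2w^{-4}+2w^{-2}.$$
It suffices to prove, by induction on $d$, that
$$\mathbb EQ_d\le(2/3)^dw^2\qquad\text{and}\qquad\mathbb EQ_d^2\le3(4/9)^dw^4.$$
Both are clear if $d=0$ or $w=1$. Otherwise, $Q_d$ is the sum of the values $Q_{d-1}$ of the two subtrees.

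For $i$ uniform in $\{1,\dots,w-1\}$ we have $\mathbb Ei^2\le w^2/3$, $\mathbb Ei^4\le w^4/5$ and $i^2(w-i)^2\le w^4/16$. The first claim follows at once. By conditional independence of the subtrees,
$$\mathbb EQ_d^2\le\Bigl(\frac65+\frac18\Bigr)(4/9)^{d-1}w^4\le3(4/9)^dw^4.\qquad∎$$

**Lemma 10.** There is a procedure that, given the root of any binary tree $T$ of unknown weight $w$, outputs heads with probability exactly $1/w$. On a random search tree it uses O(1) expected time and fair random bits.

*Proof.* Let $U$ be uniform in $[0,1]$, with its bits generated on demand. Given $U$, mark each position of the infinite binary tree independently with probability $U$. We output heads if no node of $T$ is marked. This has probability $\int_0^1(1-u)^{w-1}du=1/w$.

We reveal the marks in rounds $d=0,1,2,\dots$

1. Traverse $T$, stopping once more than $2^{\lfloor5d/9\rfloor}$ nodes have been seen. If the traversal finishes, draw the marks of all nodes of depth at least $d$ directly, and answer.
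2. Otherwise, generate the marked positions of depth $d$. Follow the path from the root towards each of them. If one is a node of $T$, output tails.

*Generating the marks.* We skip over unmarked positions as in Bringmann and Friedrich [3], using an alternating series in the manner of von Neumann [10] and Forsythe [7].

Let $K\le d$ be maximal such that the first $K$ bits of $U$ are zero. Then $2^KU\le1$, and the positions of depth $d$ form at most $1+2^{d+1}U$ blocks of length $2^K$. A coin of bias $U$ or $2^KU$ takes O(1) expected time, by comparing fresh bits with those of $U$.

For $i\le2^K$, we obtain a coin of bias $(1-U)^i$ as follows. For $r=1,2,\dots$, flip a coin of bias $(i-r+1)U/r$ until one fails. Each is the product of a rational coin and a coin of bias $2^KU$. The number $J$ of successes satisfies $\Pr[J\ge r]=\binom irU^r\le1/r!$. So $\mathbb EJ=O(1)$, and $J$ is even with probability $\sum_r(-1)^r\binom irU^r=(1-U)^i$.

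If $i$ positions of a block remain, this coin decides whether they are all unmarked. If they are not, find the offset of the first mark by rejection sampling: draw $r$ uniformly from $\{0,\dots,i-1\}$ and accept with probability $(1-U)^r$. Each trial succeeds with probability at least $1/2$. Then continue after that mark.

Given $U$, step 2 therefore takes expected time $f(d)(1+2^dU)$ for a fixed polynomial $f$.

*Total cost.* Put $\lambda=2^{5/9}<3/2$. Given $T$ and $U$, round $d$ is reached with probability at most $(1-U)^{W_d-1}$. Integrating over $U$, its expected cost is
$$O\bigl(\lambda^dW_d^{-1}+f(d)\,2^dW_d^{-2}\bigr).$$
Only rounds with $\lambda^d=O(w)$ occur, and in those $2^d=O(w^{9/5})$. By Lemma 9 and Jensen's inequality, the total expected cost is at most a constant times
$$\sum_{d:\ \lambda^d=O(w)}\Bigl((2\lambda/3)^d+\frac{\lambda^d}{w}+f(d)(8/9)^d+\frac{f(d)2^d}{w^2}\Bigr)=O(1).\qquad∎$$

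**Proof of Theorem 2.** Martínez and Roura [9] proved that the following rule preserves the distribution of random search trees. To insert $x$ into a tree of weight $w$, with probability $1/w$ make $x$ its root by splitting the tree at $x$. Otherwise, recurse into the appropriate subtree. Splitting gives the same tree as attaching $x$ as a leaf and lifting it to the root.

We implement this rule bottom-up. Walk from the new leaf to the root. At each ancestor, run the procedure of Lemma 10 on its subtree, ignoring the new leaf. Then lift $x$ until it replaces the highest ancestor that showed heads, if there is one.

Conditioned on the search path down to an ancestor, that ancestor's subtree is a random search tree. So each ancestor costs O(1) in expectation, and the expected number of ancestors is at most $2H_n$.

The number of rotations is the length of the rightmost path of $x$'s left subtree plus that of the leftmost path of its right subtree, in the resulting tree. In a random search tree this sum has expectation less than 2 [12]. ∎

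## 7. The lower bound

**Proof of Theorem 3.** A random search tree equals a given tree $T$ with probability $\pi(T)=\prod_v1/|T_v|$, where $|T_v|$ is the number of nodes in the subtree of $v$.

Fix the new key $x$ and a set $A$ of $m<n$ old keys such that $A\cup\{x\}$ is consecutive. For a tree $S$ on $A$, run the algorithm on a tree in which $S$ is a subtree that receives $x$. Let $q(S)$ be the probability that it accesses no node outside $A\cup\{x\}$. Since the algorithm is stateless and bottom-up, $q(S)$ does not depend on the rest of the tree.

Arrange the other $n-m$ keys in a path $\Pi$: first the smaller keys in increasing order, then the larger keys in decreasing order. The tree consisting of $\Pi$ with $S$ at its bottom has probability $\pi(S)\,m!/n!$.

If the algorithm stays inside $A\cup\{x\}$ on this tree, its output consists of $\Pi$ above some tree on $A\cup\{x\}$. All such outputs together have probability $(m+1)!/(n+1)!$. Therefore
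$$\sum_S\pi(S)\,q(S)\le\frac{m+1}{n+1}.\tag{3}$$

Now run the algorithm on a random search tree. Let $S_d$ be the possibly empty subtree at depth $d$ on the search path of $x$ in the old tree, and let $w_d$ be its weight. Put $w_d=0$ if the path has already ended.

If the algorithm does not access the parent of $S_d$, it stays inside $S_d\cup\{x\}$. Given the path down to it, $S_d$ is a random search tree. So by (3), the expected number of ancestors of $x$ that are not accessed is at most $\sum_{d\ge1}\mathbb Ew_d/(n+1)$.

For $i$ uniform in $\{1,\dots,w-1\}$ we have $\mathbb E\max\{i,w-i\}\le3w/4$. Hence $\mathbb Ew_d\le(3/4)^d(n+1)$, and the sum is at most $3$.

If $i$ old keys are smaller than $x$, the expected number of ancestors is $H_i+H_{n-i}\ge H_n$. At least $H_n-3$ of them are therefore accessed in expectation. ∎
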